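\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{SemCon}{Semiampleness Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
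\title{Generalised Abundance up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nef line bundles on klt Calabi-Yau pairs are now known to be numerically semiample. For log canonical pairs this is false already on rational surfaces. We prove that it is true up to deformation, in every dimension: a log smooth log canonical Calabi-Yau pair with a nef line bundle $L$ deforms to a pair on which $L$ is semiample and all nef line bundles are numerically semiample. No deformation is needed if the pair is rigid, or if the mixed Hodge structure generated by its volume form splits. The main step is to show that the obstructions to semiampleness are periods determined by the volume form, and that such a period is either torsion or moves with the pair.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the Semiampleness Conjecture beyond klt singularities. A \emph{Calabi-Yau pair} is a complex projective log canonical pair $(X,\Delta)$ with rational boundary such that $K_X+\Delta\equiv0$. A line bundle is \emph{num-semiample} if it is numerically equivalent to a semiample $\Q$-divisor.

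\begin{SemCon}
On a klt Calabi-Yau pair, every nef line bundle is num-semiample.
\end{SemCon}

This is the Calabi-Yau case of the Generalised Abundance Conjecture of Lazi\'c and Peternell \cite{LP20a,LP20b}. Both that conjecture and the Abundance Conjecture were proved in 2026 \cite{Ope26a,Ope26b,HJL26}. These recent preprints are an input for all our main results; the statements we need are in Theorem \ref{thm:input}.

The Abundance Conjecture holds for log canonical pairs, but the Semiampleness Conjecture does not. Let $X$ be the blowup of $\PP^2$ at nine very general points of a cubic, and let $\Delta$ be the strict transform of the cubic. Then $-K_X$ is nef and is not num-semiample. It becomes semiample when the points are moved so that $\OO_\Delta(\Delta)$ is torsion. Thus, whereas in the klt case one has to move the line bundle, here one has to move the pair as well.

\subsection{Abundance up to deformation}

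Our main result says that for log smooth pairs, moving the pair is \emph{always} enough.

\begin{thmA}\label{thm:A}
Let $(X,\Delta)$ be a log smooth Calabi-Yau pair and let $L$ be a nef line bundle on $X$. Then $(X,\Delta,L)$ is a fibre of a log smooth projective family $(X_b,\Delta_b,L_b)$ over a smooth irreducible variety $B$ such that, for all $b$ in a Zariski dense subset of $B$:
\begin{enumerate}
\item[(i)] $L_b$ is semiample,
\item[(ii)] every nef line bundle on $X_b$ is num-semiample.
\end{enumerate}
\end{thmA}

There is no assumption on the dimension, on the numerical dimension of $L$, or on the dual complex of $\Delta$. For instance, the theorem applies to every projective manifold with a simple normal crossings anticanonical divisor. For $B$ one may take any smooth chart of the moduli stack of $(X,\Delta,L)$ with a polarisation.

Zariski density cannot be improved to density in the Euclidean topology. If the cubic above is a triangle with three points on each side, then $\OO_\Delta(\Delta)\in\Pic^0(\Delta)=\C^*$ has to become a root of unity.

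\begin{corA}\label{cor:B}
Let $(X,\Delta)$ be a log smooth Calabi-Yau pair such that $-K_X$ is nef. Then $X$ is deformation equivalent to a projective manifold with semiample anticanonical class. In particular, $X$ is diffeomorphic to a K\"ahler manifold with semipositive Ricci curvature.
\end{corA}

Theorem \ref{thm:A} and Corollary \ref{cor:B} are proved in Section \ref{sec:proofs}.

\subsection{Split mixed Hodge structures}

On a fixed pair, semiampleness follows from a condition on periods. Set $U=X_{\mathrm{reg}}\setminus\Supp\Delta$. A trivialisation of a multiple of $K_X+\Delta$ defines a cyclic \'etale cover $\widetilde U\to U$ with a volume form $\omega$. If $L$ is a line bundle, then the associated $\C^*$-bundle $\widetilde U_L$ over $\widetilde U$ has the volume form $\Omega_L=\omega\wedge dz/z$. We call such a form \emph{split} if its cohomology class lies in the complexification of a rational mixed Hodge substructure which is a direct sum of pure ones.

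\begin{thmA}\label{thm:C}
Let $(X,\Delta)$ be a log smooth Calabi-Yau pair. Assume that $\omega$ is split, or that $H^1\big(X,T_X(-\log\Supp\Delta)\big)=0$. Then every nef line bundle on $X$ is num-semiample.
\end{thmA}

For klt pairs $\omega$ is always split, since it lies in the lowest weight part of the cohomology. The next result allows arbitrary log canonical singularities, and gives semiampleness of $L$ itself.

\begin{thmA}\label{thm:D}
Let $(X,\Delta)$ be any Calabi-Yau pair and let $L$ be a nef line bundle on $X$. If $\Omega_L$ is split, then $L$ is semiample.
\end{thmA}

The closest earlier result is in dimension two. Li \cite[Theorem 3.12]{Li22}, building on Friedman \cite{Fri15}, showed that nef divisors are semiample on a surface with an anticanonical cycle whose mixed Hodge structure splits. Every deformation type contains such a surface by Gross, Hacking and Keel \cite{GHK15}. In the opposite direction, \cite{BDF+26} shows that num-semiampleness persists under deformations of manifolds with torsion canonical class.

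We do not prove Theorem \ref{thm:A} for singular pairs, whose deformations may be obstructed. Nor do we prove Corollary \ref{cor:B} without the boundary $\Delta$.

\subsection{Saturated families}

All four results follow from Theorem \ref{thm:main}. The unipotent radical of the Mumford-Tate group acts infinitesimally on the class of the volume form, and we call a family \emph{saturated} if this action is realised by tangent vectors to the base. Versal families of log smooth pairs are saturated. In Section \ref{sec:saturated} we show that on a saturated family of smallest dimension, every period of a $1$-motive which is determined by the volume form is torsion. The argument uses Green's criterion for the density of Noether-Lefschetz loci, see \cite[\S5.3.4]{Voi03}.

In Section \ref{sec:boundary} we show that the obstructions to semiampleness on the reduced boundary are periods of this kind. The gluing scheme is that of Fujino and Koll\'ar \cite{Fuj00,Kol13}, and a torsion condition plays a similar role for Hodge bundles in \cite{BFMT25}. What is new is the reason why the gluing groups are finite. In Section \ref{sec:lifting} we lift sections from a nef boundary. This extends to arbitrary numerical dimension an infinitesimal argument of Miyaoka and Kawamata \cite{Miy88,Kaw92a}. Section \ref{sec:proofs} combines these results by means of the Minimal Model Program.

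\section{Preliminaries}\label{sec:prelim}

We follow \cite{Kol13} for singularities of pairs. Throughout, $B$ is a smooth irreducible complex variety and $\K$ is an algebraic closure of $\C(B)$. Since $\K\simeq\C$ as a field, results on complex varieties apply over $\K$. To \emph{shrink} $B$ means to replace it by an irreducible variety \'etale over it. Finitely many objects defined over $\K$ spread out after shrinking $B$, and we may then assume that their cohomology groups form local systems.

\subsection{Abundance and the MMP}

Part (i) of the following theorem is from \cite{Ope26a}, in the form \cite[Theorem 1.1]{HJL26}. Part (ii) is a special case of the main result of \cite{Ope26b}.

\begin{thm}\label{thm:input}
\begin{enumerate}
\item[(i)] Let $(X,\Delta)$ be a log canonical pair, projective over a quasi-projective variety $Z$. If $K_X+\Delta$ is pseudoeffective over $Z$, then $(X,\Delta)$ has a good minimal model over $Z$. If it is nef over $Z$, then it is semiample over $Z$.
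\item[(ii)] Nef line bundles on klt Calabi-Yau pairs are num-semiample.
\end{enumerate}
\end{thm}

In particular, $K_X+\Delta\sim_\Q0$ for every Calabi-Yau pair. We write $\nu$ for Nakayama's numerical dimension. The next result is a special case of \cite[Theorem 1.1]{Fuj12}.

\begin{thm}\label{thm:fujino}
Let $L$ be a nef line bundle on a Calabi-Yau pair $(X,\Delta)$. If $\kappa(X,L)=\nu(X,L)$, and if the restriction of $L$ to the non-klt locus is semiample, then $L$ is semiample.
\end{thm}

\begin{lem}\label{lem:mmp}
Let $(X,\Delta)$ be a $\Q$-factorial dlt Calabi-Yau pair with $S=\lfloor\Delta\rfloor\neq0$, and let $L$ be a nef $\Q$-divisor on $X$. Then there exist a $(K_X+\Delta-S)$-MMP
$$X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_k\to Z$$
ending with a Mori fibre space, and rational numbers $0=t_0\leq\dots\leq t_{k+1}$, with the following properties. Here $\Delta_i$, $S_i$ and $L_i$ denote the pushforwards to $X_i$.
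\begin{enumerate}
\item[(a)] $L_i-tS_i$ is nef for $t_i\leq t\leq t_{i+1}$, and $L_i-t_{i+1}S_i$ is trivial on the ray contracted on $X_i$.
\item[(b)] $(X_i,\Delta_i)$ is a $\Q$-factorial Calabi-Yau pair, and $(X_i,\Delta_i-S_i)$ is klt.
\item[(c)] $X_i\setminus S_i$ is an open subset of $X\setminus S$, and $S_k$ surjects onto $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $K_X+\Delta-S\sim_\Q-S$ is not pseudoeffective. After adding $S$ to the boundary and $L$ as a nef part, we get a log canonical generalised pair with nef adjoint divisor. In this situation \cite[Theorem 1.1]{LT22} provides a terminating MMP with scaling of $S+L$, provided that relative minimal models of smooth varieties exist; they do by Theorem \ref{thm:input}(i). Since
$$\textstyle K_X+\Delta-S+\lambda(S+L)\sim_\Q\lambda\big(L-\frac{1-\lambda}{\lambda}S\big),$$
the nef thresholds give (a), and (b) is clear.

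Every contracted ray is $S_i$-positive. Hence $S_k$ dominates $Z$, and each flipped locus lies in $S_{i+1}$. For a divisorial contraction, some non-exceptional component of $S_i$ is positive on the ray, so the image of the exceptional divisor lies in $S_{i+1}$. This gives (c).
\end{proof}

\begin{lem}\label{lem:open}
Let $L$ be a nef line bundle on a Calabi-Yau pair $(X,\Delta)$ over $\K$. Then, after shrinking $B$, the line bundle $L_b$ is nef for every $b\in B$.
\end{lem}

\begin{proof}
We use induction on $\dim X$, and may assume that the pair is $\Q$-factorial and dlt. The klt case follows from Theorem \ref{thm:input}(ii). Otherwise, apply Lemma \ref{lem:mmp}. Each $S_i$ is covered by the reduced boundary components of a dlt blowup of $(X_i,\Delta_i)$. So by induction we may assume that $(L_i-tS_i)|_{S_i}$ is nef on all fibres for $t\in\{t_i,t_{i+1}\}$.

The divisor $L_k-t_{k+1}S_k$ is pulled back from $Z$, hence it is nef on all fibres by (c). If $L_i-t_{i+1}S_i$ is nef on all fibres, then so is
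$$L_i-t_iS_i=(L_i-t_{i+1}S_i)+(t_{i+1}-t_i)S_i,$$
since a negative curve would lie in $S_i$. This divisor and $L_{i-1}-t_iS_{i-1}$ agree on a common resolution. We conclude by descending induction on $i$.
\end{proof}

\subsection{Strata}

The \emph{strata} of a dlt Calabi-Yau pair $(X,\Delta)$ are $X$ and its log canonical centres. By adjunction, each stratum $V$ carries a dlt Calabi-Yau pair $(V,\Delta_V)$. Intersections of strata are unions of strata, and unions of strata are seminormal \cite{Amb03}. We denote by $X^\circ$ the open set on which $X$ is smooth and $\Delta$ is reduced with simple normal crossings.

\begin{lem}\label{lem:snc}
Let $(X,\Delta)$ be a $\Q$-factorial dlt pair and let $V$ be a stratum. Then every prime divisor $P\subseteq V$ with $P\not\subseteq\Supp\Delta_V$ meets $X^\circ$.
\end{lem}

\begin{proof}
We pass to the strict henselisation at the generic point of $P$. As $P$ is not a stratum, the components $S_1,\dots,S_c$ of $\lfloor\Delta\rfloor$ are now those containing $V$. Take a connected finite cover $X'\to X$, \'etale over $X_{\mathrm{reg}}$, on which all $S_i$ become Cartier. The closed point is not a log canonical centre upstairs. Hence the preimage $V'$ of $V$ is irreducible and is a minimal log canonical centre, so it is normal, and thus regular. The intersection of the pullbacks of the $S_i$ is Cohen-Macaulay and generically reduced, so it equals $V'$ as a scheme. Therefore $X'$ is regular and these pullbacks have simple normal crossings.

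If the cover has degree $e$, then $V'\to V$ is totally ramified of degree $e$, so $P$ has coefficient at least $1-1/e$ in $\Delta_V$. Thus $e=1$. Finally, $\Delta_V$ is the restriction of $\Delta-\sum S_i$, so $\Delta=\sum S_i$.
\end{proof}

Let $(V,\Delta_V)$ be a dlt Calabi-Yau pair and let $\varphi\colon V\to Y$ be a fibration. A stratum is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise. Let $Z$ be the union of the vertical strata, and set $\partial Y=\varphi(Z)$. For a stratum $V'$, let $V'\to Y_{V'}\to Y$ be the Stein factorisation.

\begin{thm}\label{thm:sources}
With this notation:
\begin{enumerate}
\item[(a)] $\varphi_*\OO_Z=\OO_{\partial Y}$,
\item[(b)] if $V'$ is horizontal, then $\partial Y_{V'}$ is the preimage of $\partial Y$,
\item[(c)] if $V'$ and $V''$ are minimal horizontal strata, possibly equal, then $Y_{V'}$ and $Y_{V''}$ are isomorphic Galois covers of $Y$, and each isomorphism between them over $Y$ is induced by a crepant birational map $(V',\Delta_{V'})\dashrightarrow(V'',\Delta_{V''})$.
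\end{enumerate}
\end{thm}

Part (a) is quasi-log adjunction \cite[Theorem 4.4]{Amb03}. Parts (b) and (c) are \cite[Corollary 4.42, Theorems 4.40 and 4.45]{Kol13}.

\subsection{Mixed Hodge structures}

All mixed Hodge structures are rational and graded-polarisable. Let $\mathfrak u$ be the Lie algebra of the pro-unipotent radical of their Tannaka group. It is an inverse limit of mixed Hodge structures, and it acts on each $H$ through the part of weight $\leq-1$ of the Mumford-Tate algebra of $H$, see \cite{And92}. This action commutes with morphisms and obeys the Leibniz rule on tensor products. It is trivial if and only if $H$ is a sum of pure Hodge structures. We set
$$\n=F^{-1}\mathfrak u_\C,$$
so that $uF^pH\subseteq F^{p-1}H$ for all $u\in\n$.

Let $J$ be $\Gm$ or an abelian variety, and set $W=H_1(J,\Q)(-1)$. A point $c\in J$ defines an extension
$$0\to W\to E(c)\to\Q(-1)\to0,$$
see \cite[\S10]{Del74}. We have $E(c)_\C/F^1=W_\C/F^1=\Lie J$. A \emph{lift} is an element $e\in E(c)_\C$ mapping to the generator of $\Z(-1)$. The image in $\Lie J$ of an integral lift is a logarithm of $c$.

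\begin{lem}\label{lem:unipotent}
If $\Z c$ is Zariski dense in $J$, then $\n e=W_\C$ for every lift $e$.
\end{lem}

\begin{proof}
Since $\mathfrak u$ kills $W$, the map $u\mapsto ue$ is a morphism of mixed Hodge structures $\mathfrak u(-1)\to W$ which does not depend on $e$. Let $W'$ be its image. Then $E(c)/W'$ splits, so $c$ is torsion modulo the connected subgroup of $J$ corresponding to $W'$. Hence $W'=W$. As $W_\C=F^0W$, the lemma follows by strictness.
\end{proof}

\begin{lem}\label{lem:codim2}
Let $V$ be smooth of dimension $N$, and let $Z\subseteq V$ be closed of codimension at least $2$. Then $H^N(V)\to H^N(V\setminus Z)$ is injective on $F^{N-1}$.
\end{lem}

\begin{proof}
The kernel is a quotient of $H^N_c(Z)^\vee(-N)$. Stratifying $Z$ by smooth varieties shows that $\Gr_F^aH^N_c(Z)=0$ when $N-a>\dim Z$. This holds for all $a\leq1$.
\end{proof}

\section{Saturated families}\label{sec:saturated}

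In this section we state our main technical result, and prove the torsion criterion on which it rests.

A \emph{period class} on $B$ is a nowhere vanishing holomorphic section $\Omega$ of $F^0H$, where $H$ is a variation of mixed Hodge structure with $F^1H=0$. Let $\nabla$ denote the flat connection.

\begin{dfn}
Let $\Omega$ and $\Omega'$ be period classes on $B$.
\begin{enumerate}
\item[(a)] A vector $v\in T_bB$ \emph{realises $u\in\n$ on $\Omega$} if $\nabla_v\Omega-u\Omega(b)\in\C\,\Omega(b)$.
\item[(b)] $B$ is \emph{saturated} for $\Omega$ if at each $b\in B$ every $u\in\n$ is realised on $\Omega$.
\item[(c)] $B$ is \emph{minimal} for $\Omega$ if it is saturated, and no smooth irreducible variety of smaller dimension which is unramified over $B$ is saturated.
\item[(d)] $\Omega'$ \emph{follows} $\Omega$ if, after shrinking $B$, each vector which realises some $u$ on $\Omega$ realises the same $u$ on $\Omega'$.
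\end{enumerate}
\end{dfn}

These notions are not affected by shrinking $B$ or by multiplying the classes by units. If $B$ is saturated, then some variety unramified over $B$ is minimal.

Our period classes arise as follows. Let $(X,\Delta)$ be a Calabi-Yau pair of dimension $n$ over $\K$. Fix an even integer $m>0$ and a rational $m$-canonical form $\theta$ with divisor $-m\Delta$; the same $m$ then works for all strata, crepant models and \'etale covers. Let $\widetilde U$ be the $\mu_m$-torsor of $m$-th roots of $\theta$ over $U=X_{\mathrm{reg}}\setminus\Supp\Delta$, with its tautological $n$-form $\omega$. For a line bundle $L$ set
$$\textstyle L^\times=\Spec_X\bigoplus_{k\in\Z}L^{\otimes k},\qquad \widetilde U_L=\widetilde U\times_XL^\times,\qquad\Omega_L=\omega\wedge dz/z,$$
where $z$ is a local fibre coordinate. Since the pair is log canonical, $\Omega_L$ has logarithmic poles at infinity. After spreading out, it is therefore a period class in $H^{n+1}(\widetilde U_L,\Q)(n+1)$.

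\begin{thm}\label{thm:main}
Assume that $B$ is minimal for a period class $\Omega$. Let $(X,\Delta)$ be a Calabi-Yau pair over $\K$, and let $L$ be a nef line bundle on $X$ such that $\Omega_L$ follows $\Omega$. Then $L$ is semiample.
\end{thm}

The proof is completed in Section \ref{sec:proofs}. We first check that the hypothesis is suited to induction.

\begin{lem}\label{lem:follows}
Assume that $\Omega_L$ follows $\Omega$. Let $L'$ be a line bundle on another Calabi-Yau pair $(X',\Delta')$ over $\K$. Then $\Omega_{L'}$ follows $\Omega$ in each of these cases:
\begin{enumerate}
\item[(a)] $(X',\Delta',L')$ is the pullback of $(X,\Delta,L)$ by a finite \'etale cover;
\item[(b)] a crepant birational map identifies an open subset of $U'$, whose complement has codimension at least $2$, with an open subset of $U$, and on this set $L$ and $L'$ have isomorphic positive powers;
\item[(c)] $(X,\Delta)$ is $\Q$-factorial and dlt, $X'$ is a component of $\lfloor\Delta\rfloor$, $\Delta'=\Delta_{X'}$ and $L'=L|_{X'}$.
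\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a morphism of variations sends a period class $\Omega_1$ to a period class $\Omega_2$. Then $\Omega_2$ follows $\Omega_1$. If the morphism is injective on $F^{-1}$, then also $\Omega_1$ follows $\Omega_2$, because $\nabla_v\Omega_1-u\Omega_1\in F^{-1}$. By Lemma \ref{lem:codim2} we may thus ignore subsets of codimension $2$. We may also pass between $L$ and its positive powers, as $L^\times\to(L^{\otimes k})^\times$ is an isomorphism on rational cohomology.

Now use the pullback map in (a) and the restriction map in (b). In (c), use the residue map along $U'\cap X^\circ$, whose complement in $U'$ has codimension at least $2$ by Lemma \ref{lem:snc}.
\end{proof}

\subsection{A torsion criterion}

\begin{pro}\label{pro:torsion}
Assume that $B$ is minimal for $\Omega$, and let $\Omega'$ be a period class in $H'$ which follows $\Omega$. Let $J$ be $\Gm$ or an abelian scheme over $B$, let $c$ be a section of $J$, and set $E=E(c)$. Assume that there is a map of local systems $E\otimes H'\to H''$ which is a morphism of mixed Hodge structures at each point, such that
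\begin{equation}\label{eq:ann}
F^1E_b=\{e\in E_{b,\C}\mid e\cdot\Omega'(b)=0\}\quad\text{for all }b\in B.
\end{equation}
Then $c$ is torsion.
\end{pro}

\begin{proof}
\emph{Step 1.}
Let $e\in F^1E_b$. Extend it to a flat local section, and let $\bar e$ be its image in $E/F^1=\Lie J$, so that $\bar e(b)=0$. We claim that if $v\in T_bB$ realises $u$ on $\Omega$, then
\begin{equation}\label{eq:derivative}
d\bar e(v)=-ue\quad\text{in }E_{b,\C}/F^1.
\end{equation}
Indeed, pick a holomorphic section $\lambda$ of $F^1E$ with $\lambda(b)=e$. Then $d\bar e(v)=-\nabla_v\lambda$ modulo $F^1$. Applying $\nabla_v$ and $u$ to the relation $\lambda\cdot\Omega'=0$ gives
$$(\nabla_v\lambda-ue)\cdot\Omega'(b)=-e\cdot\big(\nabla_v\Omega'-u\Omega'(b)\big)=0,$$
since $\Omega'$ follows $\Omega$. The claim follows from \eqref{eq:ann}.

\medskip

\emph{Step 2.}
Suppose that $c$ is not torsion. We show that some positive multiple $kc$ meets the zero section transversally at some point.

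Let $J=\Gm$. Then $c$ is not constant, by \eqref{eq:derivative}, Lemma \ref{lem:unipotent} and saturation. So $c\colon B\to\Gm$ is smooth on a dense open set, and the image of that set contains a root of unity.

Let $J$ be an abelian scheme. After replacing $c$ by a multiple and $J$ by an abelian subscheme, we may assume that $\Z c$ is Zariski dense in the geometric generic fibre. This replaces $E$ by a subvariation, so \eqref{eq:ann} is preserved. For very general $b$, the group $\Z c(b)$ is then dense in $J_b$. As $W_\R\simeq W_\C/F^1$, there is a real lift $e\in F^1E_b$. By \eqref{eq:derivative}, Lemma \ref{lem:unipotent} and saturation, $\bar e$ has a transversal zero at $b$. Hence, for a rational lift $e'$ close to $e$, the section $\bar e'$ has a transversal zero near $b$. If $ke'$ is integral, then $k\bar e'$ is a logarithm of $kc$, as required.

\medskip

\emph{Step 3.}
Let $B'$ be a connected component of the set of transversal zeros of $kc$. It is a smooth locally closed subvariety of $B$ of smaller dimension. For $b\in B'$ there is a rational lift $e\in F^1E_b$, and $T_bB'=\ker d\bar e$. Since $\Q e$ is a pure Hodge substructure, $ue=0$ for all $u\in\n$. By \eqref{eq:derivative}, every vector which realises some $u$ is tangent to $B'$. So $B'$ is saturated, contrary to the minimality of $B$.
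\end{proof}

\subsection{Versal families}

Let $\mathfrak M_r$ be the stack of log smooth Calabi-Yau pairs $(X,\Delta)$ with line bundles $L_1,\dots,L_r$, where $L_1$ is ample and the boundary has relative simple normal crossings in families. It is algebraic and locally of finite type. A \emph{chart} is a smooth morphism to $\mathfrak M_r$ from an irreducible variety. Part (i) below is the logarithmic Bogomolov-Tian-Todorov theorem, compare \cite{KKP08,Iac15,San14}; we recall the argument since it also gives (ii).

\begin{pro}\label{pro:versal}
\begin{enumerate}
\item[(i)] The stack $\mathfrak M_r$ is smooth.
\item[(ii)] After shrinking, any chart $B$ is saturated for a period class $\Omega$ with the following property: if $L|_U$ lies in the group generated by the $L_i|_U$, then $\Omega_L$ follows $\Omega$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $P\to X$ be the fibre product of the bundles $\PP(\OO_X\oplus L_i)$, and let $\Delta_P$ be the sum of the pullback of $\Delta$ and of the $2r$ divisors at zero and infinity. Then $(P,\Delta_P)$ is a log smooth Calabi-Yau pair of dimension $N=n+r$. Its logarithmic tangent bundle $\mathcal T$ is the pullback of the logarithmic Atiyah algebra
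\begin{equation}\label{eq:atiyah}
0\to\OO_X^{\oplus r}\to\mathrm{At}\to T_X(-\log\Supp\Delta)\to0.
\end{equation}
Thus $H^1(P,\mathcal T)=H^1(X,\mathrm{At})$ is the space of first order deformations of $(X,\Delta,L_1,\dots,L_r)$.

Let $\Omega=\omega\wedge\bigwedge dz_i/z_i$ be the volume form on the cyclic cover of $P\setminus\Supp\Delta_P$. Let $H$ be the $N$-th cohomology of this cover twisted by $\Q(N)$, and let $\chi$ be the character by which $\mu_m$ acts on $\Omega$. As the coefficients of $\Delta_P$ lie in $(0,1]$, contraction with $\Omega$ identifies $\bigwedge^p\mathcal T$ with the sheaf of logarithmic $(N-p)$-forms of character $\chi$. Hence
\begin{equation}\label{eq:torelli}
F^0H_\chi=\C\,\Omega\quad\text{and}\quad\Gr_F^{-1}H_\chi=H^1(X,\mathrm{At}).
\end{equation}

The \'etale cover extends to any deformation over an Artin ring. The Hodge cohomology groups of the $\chi$-part of the logarithmic de Rham complex are then free and commute with base change, by degeneration \cite[\S3]{EV92} and Deligne's argument \cite{Del68}. So $\Omega$ lifts, and $H^1(\mathrm{At})$ commutes with base change. Now (i) follows by $T^1$-lifting \cite{Kaw92b}.

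Under \eqref{eq:torelli}, the class of $\nabla_v\Omega$ is the Kodaira-Spencer class of $v$, and on a chart the Kodaira-Spencer map is surjective. Each $u\in\n$ commutes with $\mu_m$, so $u\Omega\in F^{-1}H_\chi$. Thus $B$ is saturated.

Finally, after a change of basis in $\Z^r$, which preserves $\Omega$ up to sign, we may assume that $L|_U=L_1^{\otimes a}|_U$ with $a\geq0$. Taking residues in $z_2,\dots,z_r$ sends $\Omega$ to $\Omega_{L_1}$, which settles the case $a>0$. If $a=0$, take residues in all $z_i$, and then the exterior product with $dz/z\in H^1(\Gm)$.
\end{proof}

\section{Semiampleness on the boundary}\label{sec:boundary}

Throughout this section $B$ is minimal for $\Omega$. We apply Proposition \ref{pro:torsion} twice, first to an abelian scheme and then to $\Gm$.

\subsection{The klt case}

\begin{pro}\label{pro:klt}
Theorem \ref{thm:main} holds if $(X,\Delta)$ is klt.
\end{pro}

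\begin{proof}
By Lemma \ref{lem:follows}(a) we may pass to finite \'etale covers. The Albanese map of a klt Calabi-Yau pair becomes a product after an isogeny \cite[Theorem 0.1]{Amb05}. Applying this repeatedly, we may assume that $(X,\Delta)$ is the product of an abelian variety and a klt Calabi-Yau pair with $H^1(\OO)=0$. Then $L$ is an exterior product, and it is semiample on the second factor by Theorem \ref{thm:input}(ii). A nef line bundle on an abelian variety is numerically the pullback of an ample one from a quotient. So after a further isogeny we have
$$(X,\Delta)=A\times(F,\Delta_F)\quad\text{and}\quad L=P\boxtimes M,$$
where $A$ is an abelian variety, $P\in\Pic^0(A)$ and $M$ is semiample.

Let $F^\circ\subseteq F_{\mathrm{reg}}\setminus\Supp\Delta_F$ be a dense open set on which $M$ is trivial. Over it, $\widetilde U_L$ is the product $G\times\widetilde F^\circ$, where $G=P^\times$ is a semiabelian variety, and $\Omega_L=\omega_G\wedge\omega_F$. Up to sign, $H^1(G)$ is the extension $E(P)$ for $J=\Pic^0(A)$. The cohomology of $G$ is the exterior algebra on $H^1(G)$, and $\omega_G$ spans the top exterior power of $F^1H^1(G)$. Moreover, the class of $\omega_F$ is nonzero. By the K\"unneth formula, the cup product satisfies \eqref{eq:ann}. Hence $P$ is torsion by Proposition \ref{pro:torsion}.
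\end{proof}

\subsection{An auxiliary result}

A rational $m$-canonical form is \emph{logarithmic} if it has poles of order at most $m$ on every smooth projective model. The invariant used in the next proof is in the spirit of \cite{CKT23}.

\begin{lem}\label{lem:translation}
Let $\theta\neq0$ be a logarithmic $m$-canonical form on a complex variety $Z$, with $m$ even. Let $g$ be a birational self-map of $Z$ such that $g^*\theta=a\theta$ for some $a\in\C^*$. Then no rational function $h$ satisfies $g^*h=h+1$.
\end{lem}

\begin{proof}
Suppose that $h$ exists. Choose a smooth projective model on which $h$ is a morphism to $\PP^1$ and the divisor of $\theta$ has simple normal crossings. Consider $Z$ and the components of the intersections of those prime divisors along which $\theta$ has a pole of order $m$. Among the ones which dominate $\PP^1$, take those of smallest dimension. Each such $T$ carries a residue $\theta_T$, whose poles of order $m$ lie in fibres of $h$.

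The finite set of birational classes of the triples $(T,h,\theta_T)$ does not depend on the model. By weak factorisation \cite{AKMW02}, it suffices to check this for a blowup whose centre has normal crossings with the divisor. If the centre is one of the intersections above, then the blowup is toroidal, and the classes are unchanged. Otherwise the pole along the exceptional divisor has order less than $m$, and each $T$ is replaced by its strict transform.

Because of $g$, this finite set is stable under $(T,h,\theta_T)\mapsto(T,h+1,a\theta_T)$. So some $(T,h,\theta_T)$ is birational to $(T,h+\ell,a^\ell\theta_T)$ with $\ell>0$. The measure $\mu=h_*|\theta_T|^{2/m}$ on $\C$ therefore satisfies
$$\mu(D+\ell)=|a|^{2\ell/m}\mu(D)>0$$
for every disc $D$. Translating a small disc to the right if $|a|\geq1$, and to the left otherwise, we see that $\mu\{R_0\leq|x|\leq R\}$ grows at least linearly in $R$, for any fixed $R_0$. But $\theta_T$ is logarithmic, so for large $R_0$ this volume is $O\big((\log R)^{\dim T}\big)$, a contradiction.
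\end{proof}

\subsection{Gluing}

\begin{thm}\label{thm:gluing}
Let $(X,\Delta)$ be a $\Q$-factorial dlt Calabi-Yau pair over $\K$, and let $L$ be a line bundle on $X$ such that $\Omega_L$ follows $\Omega$. If $L$ is semiample on each component of $S=\lfloor\Delta\rfloor$, then $L|_S$ is semiample.
\end{thm}

\begin{proof}
In this proof, all strata are contained in $S$. After replacing $L$ by a power, for each stratum $V$ there is a fibration $\varphi_V\colon V\to Y_V$ with $L|_V=\varphi_V^*A_V$ and $A_V$ very ample. Set $\widehat Y_V=A_V^\times$. An inclusion $V'\subseteq V$ induces a finite map $Y_{V'}\to Y_V$ under which $A_V$ pulls back to $A_{V'}$.

\medskip

\emph{Step 1.}
In this step we define the gluing groups.

Consider the equivalence relation on strata generated by the inclusions $V'\subseteq V$ with $\dim Y_{V'}=\dim Y_V$. Fix a class, and call its minimal members \emph{sources}. If two sources $V',V''$ lie in a member $V$ of the class, we call any isomorphism $Y_{V'}\to Y_{V''}$ over $Y_V$ a \emph{link}. A link lifts canonically to an isomorphism $\widehat Y_{V'}\to\widehat Y_{V''}$ over $\widehat Y_V$.

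There are finitely many links, and by Theorem \ref{thm:sources}(c) they connect all the sources. Fix a source $V_0$, and write $(Y,A)$ for $(Y_{V_0},A_{V_0})$. The closed chains of links based at $V_0$ give a finitely generated group $G$ of automorphisms of $A^\times$, which acts faithfully on $H^0(Y,A)$.

\medskip

In Steps 2--4 we show that $G$ is finite. By Schur's theorem on torsion linear groups, it suffices to show that each $g\in G$ has finite order.

\medskip

\emph{Step 2.}
By Theorem \ref{thm:sources}(c), $g$ is induced by a crepant birational self-map of $V_0$. Hence it lifts to a birational self-map of $(L|_{V_0})^\times=V_0\times_YA^\times$ which preserves the logarithmic form $\theta_{V_0}\otimes(dz/z)^m$ up to a scalar. By Lemma \ref{lem:translation},
\begin{equation}\label{eq:notranslation}
\text{no rational function $h$ on $A^\times$ satisfies }g^*h=h\pm1.
\end{equation}
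The same holds on all fibres over $B$ after shrinking. A nontrivial Jordan block of $g$ on $H^0(Y,A)$ would give such an $h$ as a ratio of two sections. So $g$ is diagonalisable.

Let $f$ be an eigenvector, viewed as a function on $A^\times$, with $g^*f=cf$ and $c\in\K^*$. It remains to show that $c$ is a root of unity.

\medskip

\emph{Step 3.}
In this step we realise $E(c)$ in the cohomology of a cycle of strata.

Let $\mathbf X\to X^\circ$ be the fibre product of $L^\times$ with the torsor of $m$-th roots of $\theta$ in $\OO_{X^\circ}(K_X+\Delta)$. It is smooth of dimension $N=\dim X+1$, and the complement of the open embedding $j\colon\widetilde U_L\to\mathbf X$ is a simple normal crossings divisor. For a stratum $V$, let $\mathbf V\subseteq\mathbf X$ be its preimage; it maps to $\widehat Y_V$.

Write $g=g_k\circ\dots\circ g_1$, where $g_i\colon\widehat Y_{V_{i-1}}\to\widehat Y_{V_i}$ is a link inside a stratum $W_i$, no $g_i$ is an identity, and $V_k=V_0$. Set
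$$C_i=\mathbf W_i\times_{\widehat Y_{W_i}}\widehat Y_{V_{i-1}}.$$
Then $C_i$ contains a copy of $\mathbf V_{i-1}$, embedded as a graph, and a copy of $\mathbf V_i$, embedded by means of $g_i^{-1}$. Let $f_i=f\circ(g_{i-1}\circ\dots\circ g_1)^{-1}$, viewed as a function on $C_i$.

We remove from each $C_i$ a closed subset which does not dominate $\widehat Y_{V_{i-1}}$, so as to achieve the following: $C_i$ is \'etale over $\mathbf W_i$; the function $f_i$ is invertible; the two copies are disjoint; and $C_i$ and $C_{i+1}$ contain the same open subset $D_i$ of $\mathbf V_i$, with indices modulo $k$. Gluing the $C_i$ cyclically along the $D_i$ gives a scheme $C$, see \cite{Fer03}, with a quasi-finite $\mu_m$-equivariant morphism $\rho\colon C\to\mathbf X$.

The functions $f_i$ agree along $D_1,\dots,D_{k-1}$, and they differ by the factor $c$ along $D_k$. So they map the diagram formed by the $C_i$ and $D_i$ to a cyclic diagram of copies of $\Gm$, in which one arrow is multiplication by $c$ and the others are identities. The first cohomology of that diagram is $E=E(c^{\pm1})$. By functoriality \cite{Del74}, we get a morphism of mixed Hodge structures $E\to H^1(C,\Q)$. It sends a generator of $W_0E$ to the class $\gamma$ of the cycle.

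Set $\mathcal K=\rho^*Rj_*\Q$. The cohomology of $\mathcal K$ carries mixed Hodge structures which are compatible with restrictions and products \cite{Sai90}. Restriction to $C$ and the cup product define a pairing
$$E\otimes H^N(\widetilde U_L,\Q)\to H^{N+1}(C,\mathcal K).$$

\medskip

\emph{Step 4.}
We check \eqref{eq:ann} for this pairing, on any fibre over the shrunk base $B$. Then $c$ is a root of unity by Proposition \ref{pro:torsion}.

The sheaf $R^qj_*\Q$ is a sum of sheaves $\Q(-q)$ supported on subvarieties of dimension $N-q$. Since $\rho$ is quasi-finite, it follows that $F^{N+1}H^{N+1}(C,\mathcal K)=0$. Thus $F^1E\cdot\Omega_L=0$, and we only have to show that $\gamma\cdot\Omega_L\neq0$.

In the Mayer-Vietoris sequence
$$\textstyle\bigoplus H^N(C_i,\mathcal K)\to\bigoplus H^N(D_i,\mathcal K)\to H^{N+1}(C,\mathcal K),$$
the class $\gamma\cdot\Omega_L$ is the image of $(0,\dots,0,\pm\Omega_L|_{D_k})$. Suppose that it vanishes. By strictness there are classes $a_i\in F^NH^N(C_i,\mathcal K)$ which agree on $D_1,\dots,D_{k-1}$ and differ by $\pm\Omega_L$ on $D_k$. We may assume that they have the same $\mu_m$-character as $\Omega_L$.

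Take the iterated residue of $a_i$ along the part of $C_i$ over $W_i\setminus\Supp\Delta_{W_i}$. It lies in the top piece of the Hodge filtration, so it is a logarithmic form of top degree. Dividing it by the residue of $\Omega_L$ gives a $\mu_m$-invariant function $h_i$. We view $h_i$ as a rational function on the generic fibre of
$$W_i\times_{Y_{W_i}}\widehat Y_{V_{i-1}}\to\widehat Y_{V_{i-1}},$$
which is normal, projective and geometrically connected. By Lemma \ref{lem:snc}, $h_i$ has no pole outside $\Supp\Delta_{W_i}$. Along a component of $\Delta_{W_i}$ with coefficient $\delta>0$, its order is at least $\delta-1>-1$, because $h_i^m\theta_{W_i}$ has a pole of order at most $m$. So $h_i$ has no poles, and it is a rational function on $\widehat Y_{V_{i-1}}$.

Taking further residues along the $D_i$ now gives
$$h_i=h_{i+1}\circ g_i\quad\text{for }i<k,\quad\text{and}\quad h_k\circ g_k^{-1}=h_1\pm1.$$
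Hence $h_1\circ g^{-1}=h_1\pm1$, which contradicts \eqref{eq:notranslation}. This shows that $G$ is finite.

\medskip

\emph{Step 5.}
It remains to construct sections. For each $V$ in the class, choose a source in $V$ and a chain of links from $V_0$ to it. This gives a Galois cover $Y\to Y_V$ whose group is contained in $G$, and other choices change the cover by an element of $G$. Therefore a $G$-invariant section of a power of $A$ induces sections on all members of the class, compatibly with inclusions.

Let $S_d$ be the union of the strata with $\dim Y_V\leq d$. We show by induction on $d$ that $L|_{S_d}$ is semiample, starting from $S_{-1}=\emptyset$.

Let $\sigma$ be a section of a power of $L$ on $S_{d-1}$, and consider a class with $\dim Y=d$. For $V$ in this class, $V\cap S_{d-1}$ is the union of the vertical strata of $V$. By Theorem \ref{thm:sources}(a), $\sigma$ induces a section $\sigma_V$ on $\partial Y_V$, and by Theorem \ref{thm:sources}(b) these are compatible with links. So $\partial Y$ and $\sigma_{V_0}$ are $G$-invariant. By Serre vanishing, all large powers $\sigma_{V_0}^e$ extend to $Y$, and by averaging they extend $G$-invariantly.

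Do this for all classes with $\dim Y=d$. Members of different classes meet only inside $S_{d-1}$, and $S_d$ is seminormal. So the resulting sections glue to an extension of $\sigma^e$ to $S_d$. By induction, such extensions have no common zero on $S_{d-1}$, nor over any $\partial Y_V$.

Finally, let $y\in Y\setminus\partial Y$. Choose a section of a power of $A$ which vanishes on $\partial Y$ but at no point of the orbit of $y$. The product of its $G$-translates, extended by zero to the other classes, is a section on $S_d$ which does not vanish over $y$. This finishes the proof.
\end{proof}

\section{Lifting sections from a nef boundary}\label{sec:lifting}

The result of this section concerns a single variety, and involves no assumption on periods. We use the following standard consequence of Hodge theory.

\begin{lem}\label{lem:DB}
Let $T$ be a projective scheme and let $\Gamma\subseteq T_{\mathrm{red}}$ be a reduced closed subscheme with ideal $\mathcal I\subseteq\OO_{T_{\mathrm{red}}}$. Assume that $T_{\mathrm{red}}$ and $\Gamma$ are Du Bois. If $\mathcal J\subseteq\OO_T$ is an ideal with zero set $\Gamma$, then $H^q(T,\mathcal J)\to H^q(T_{\mathrm{red}},\mathcal I)$ is surjective for all $q$.
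\end{lem}

\begin{proof}
The map $H^q_c(T\setminus\Gamma,\C)\to H^q(T_{\mathrm{red}},\mathcal I)$ is surjective by \cite[Chapter 6]{Kol13}, and it factors through $H^q(T,\mathcal J)$.
\end{proof}

\begin{thm}\label{thm:lifting}
Let $(X,S+D)$ be a Calabi-Yau pair such that $(X,D)$ is klt, $S$ is reduced, and $K_X$ and $S$ are $\Q$-Cartier. If $S|_S$ is semiample, then $S$ is semiample.
\end{thm}

\begin{proof}
\emph{Step 1.}
We first reduce to the case where $D=0$ and $K_X+S\sim0$.

Set $M=-(K_X+S)$. Choose $e\geq3$ such that $eM$ is Cartier and has a section $\beta$ with divisor $eD$. Consider the Fermat fibration
$$\textstyle X'=\{x_1^e+\dots+x_{e-1}^e=\beta x_0^e\}\subseteq\Proj_X\big(\bigoplus_{i\geq0}\OO_X(iM)x_0^i\big)[x_1,\dots,x_{e-1}],$$
and let $S'$ be the pullback of $S$. Locally over $X$, the variety $X'$ is a finite quotient of a hypersurface in $X_1\times\PP^{e-1}$, where $X_1$ is the index one cover of $M$. This hypersurface is Cohen-Macaulay, and it is smooth over $X_1$ outside codimension $2$. So $X'$ is normal, $S'$ is reduced, and $K_{X'}+S'\sim0$ by adjunction.

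Rescaling $x_0$ shows that the fibre integral of the squared relative volume form is a constant multiple of $|\beta|^{-2/e}$. Since $\big(X,(1-\varepsilon)S+D\big)$ is klt for $0<\varepsilon\leq1$, the integrability criterion shows that so is $\big(X',(1-\varepsilon)S'\big)$. Thus $X'$ is klt and $(X',S')$ is log canonical. As $S$ is semiample if $S'$ is, we may replace $(X,S+D)$ by $(X',S')$.

\medskip

\emph{Step 2.}
Now $\omega_X=\OO_X(-S)$, and all sheaves $\OO_X(iS)$ are Cohen-Macaulay. So for $a>b$ we have
\begin{equation}\label{eq:dual}
\mathcal Ext^1\big(\OO_X(aS)/\OO_X(bS),\omega_X\big)=\OO_X\big({-}(b+1)S\big)/\OO_X\big({-}(a+1)S\big),
\end{equation}
and the other $\mathcal Ext$ sheaves vanish. Set $\mathcal R=\bigoplus_{i\in\Z}\OO_X(iS)$, and let $\tau\in\mathcal R_1$ be the canonical section. Then $\mathcal R/\tau=\bigoplus\mathcal G_i$, where $\mathcal G_i=\OO_X(iS)/\OO_X\big((i-1)S\big)$. \'Etale locally, $\Spec\mathcal R$ is the product of $\Gm$ with the index one cover of $S$. Hence $\Spec\mathcal R/\tau$ is semi-log canonical.

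Choose $d$ such that $dS$ is Cartier and $\mathcal G_d=\OO_S(dS)$ is globally generated, and let $s\in H^0(S,\mathcal G_d)$ be general. It suffices to lift $s$ to $X$, since the base locus of $|dS|$ lies in $S$.

Let $z$ be a variable of degree $1$. By Bertini's theorem, the spectrum of $(\mathcal R/\tau)[z]/(z^d-s)$ and its reduced divisor $\{z=0\}$ form a semi-log canonical pair. So both are Du Bois \cite{KK10}, and so are their quotients $T_1$ and $\Gamma$ by $\Gm$, by the splitting criterion \cite{Kov99}. The scheme $T_1$ is finite over $S$, and the ideal of $\Gamma$ is $\mathcal I=\bigoplus_{i=1}^d\mathcal G_{-i}z^i$. By \eqref{eq:dual}, this sheaf is Cohen-Macaulay, and
\begin{equation}\label{eq:summands}
\textstyle\mathcal Hom(\mathcal I,\omega_{T_1})=\bigoplus_{i=1}^d\mathcal G_iz^{-i}.
\end{equation}

\medskip

\emph{Step 3.}
Let $1\leq u\leq d-1$, and suppose that $s$ has been lifted to a section of $(\mathcal R/\tau^u)_d$. Choose local lifts $s_\alpha\in\mathcal R_d$ of this section, and write $s_\alpha-s_{\alpha'}=\tau^uo_{\alpha\alpha'}$. The class $o\in H^1(S,\mathcal G_{d-u})$ of this cocycle is the obstruction to lifting one step further. In this step and the next we show that $o=0$.

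Over $S^\circ=\{s\neq0\}$, the graded algebras $(\mathcal R/\tau^{u+1})[z_\alpha]/(z_\alpha^d-s_\alpha)$ glue to an algebra $\mathcal A$: we let $z_\alpha/z_{\alpha'}$ be the unique $d$-th root of $s_\alpha/s_{\alpha'}$ which is $1$ modulo $\tau$. Then $T^\circ=\Spec\mathcal A_0$ is a nilpotent thickening of $T_1^\circ=T_1\setminus\Gamma$. By \eqref{eq:dual}, the trace pairing
$$\mathcal A_0\times\mathcal A_u\to\OO_X(uS)/\OO_X(-S)$$
identifies $\omega_{T^\circ}$ with $\mathcal A_u$. The natural inclusion of dualising sheaves becomes multiplication by $\tau^u$, so we have an exact sequence
$$0\to\omega_{T_1^\circ}\to\omega_{T^\circ}\to(\mathcal A/\tau^u)_u\to0.$$
The elements $z_\alpha^u$ define a global section of the last sheaf, and
$$\textstyle z_\alpha^u-z_{\alpha'}^u=\frac ud\,\tau^uo_{\alpha\alpha'}z^{u-d}.$$
By \eqref{eq:summands}, $oz^{u-d}$ is a class in $H^1\big(T_1,\mathcal Hom(\mathcal I,\omega_{T_1})\big)$. The formula above shows that it lies in the kernel of the map
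\begin{equation}\label{eq:injective}
H^1\big(T_1,\mathcal Hom(\mathcal I,\omega_{T_1})\big)\to H^1(T^\circ,\omega_{T^\circ}).
\end{equation}

\medskip

\emph{Step 4.}
We claim that \eqref{eq:injective} is injective, which gives $o=0$.

Let $\iota\colon S^\circ\to S$ be the inclusion, which is affine. The preimage of $\OO_{T_1}$ under the surjection $\iota_*\mathcal A_0\to\iota_*\OO_{T_1^\circ}$ is an integral $\OO_X$-algebra. A large enough finite subalgebra defines a projective scheme $T$ with $T_{\mathrm{red}}=T_1$ and $T\setminus\Gamma=T^\circ$. Let $\mathcal J\subseteq\OO_T$ be the ideal of $\Gamma$, and set $n=\dim X$. By Lemma \ref{lem:DB}, the maps $H^{n-2}(T,\mathcal J^k)\to H^{n-2}(T_1,\mathcal I)$ are surjective. Dually, the maps
$$H^1\big(T_1,\mathcal Hom(\mathcal I,\omega_{T_1})\big)\to\operatorname{Ext}^{2-n}(\mathcal J^k,\omega_T^\bullet)$$
are injective. Their direct limit over $k$ is \eqref{eq:injective}, which proves the claim.

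\medskip

\emph{Step 5.}
By Steps 3 and 4, $s$ lifts to a section of $(\mathcal R/\tau^d)_d=\OO_X(dS)/\OO_X$. By Lemma \ref{lem:DB} applied to $X$ and $S$, the map
$$H^{n-1}\big(X,\OO_X({-}(d+1)S)\big)\to H^{n-1}\big(X,\OO_X(-S)\big)$$
is surjective. By Serre duality, $H^1(X,\OO_X)\to H^1\big(X,\OO_X(dS)\big)$ is injective. Hence $s$ lifts to $H^0\big(X,\OO_X(dS)\big)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n=\dim X$, the case $n=0$ being trivial.

\medskip

\emph{Step 1.}
We first show that, for every $n$-dimensional triple $(X,\Delta,L)$ as in the theorem, $L$ is semiample on the non-klt locus $\Sigma$.

Let $\pi\colon(X',\Delta')\to(X,\Delta)$ be a $\Q$-factorial dlt blowup, and set $S'=\lfloor\Delta'\rfloor$. By Lemma \ref{lem:follows}(b), (c) and by induction, $\pi^*L$ is semiample on each component of $S'$. So it is semiample on $S'$ by Theorem \ref{thm:gluing}. The connectedness theorem gives $\pi_*\OO_{S'}=\OO_\Sigma$, and the assertion follows.

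\medskip

\emph{Step 2.}
We may assume that $(X,\Delta)$ is $\Q$-factorial and dlt, and by Proposition \ref{pro:klt} that $S=\lfloor\Delta\rfloor\neq0$. By Step 1 and Theorem \ref{thm:fujino}, it suffices to show that
\begin{equation}\label{eq:abundant}
\kappa(X,L)=\nu(X,L).
\end{equation}

Run the MMP from Lemma \ref{lem:mmp}. By Lemma \ref{lem:mmp}(c) and Lemma \ref{lem:follows}(b), Step 1 applies to Cartier multiples of the nef divisors $L_i-tS_i$. Thus
\begin{equation}\label{eq:onS}
(L_i-tS_i)|_{S_i}\text{ is semiample for }t\in\{t_i,t_{i+1}\}.
\end{equation}
Set $t_*=t_{k+1}$. The divisor $L_k-t_*S_k$ is pulled back from the normal variety $Z$, onto which $S_k$ surjects. So it is semiample by \eqref{eq:onS}. Let $j$ be the smallest index with $t_{j+1}=t_*$. All steps from $X_j$ on are trivial for $N=L_j-t_*S_j$, so $N$ is semiample. If $t_*=0$, then $j=0$ and $N=L$, and we are done.

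\medskip

\emph{Step 3.}
Assume now that $t_*>0$. Then $t_j<t_*$, and the divisor
$$N'=L_j-t_jS_j=N+(t_*-t_j)S_j$$
is nef. Let $X_j\to T$ be the fibration defined by $N$, let $F$ be a general fibre, and set $S_F=S_j|_F$. Then $N'|_F\sim_\Q(t_*-t_j)S_F$, so $S_F|_{S_F}$ is semiample by \eqref{eq:onS}. Theorem \ref{thm:lifting}, applied to $(F,\Delta_j|_F)$, shows that $N'|_F$ is semiample. Since $N'-N$ is effective, we obtain
\begin{align*}
\kappa(X_j,N')&\geq\kappa(X_j,N'+N)=\kappa(F,N'|_F)+\dim T\\
&=\nu(F,N'|_F)+\dim T\geq\nu(X_j,N'),
\end{align*}
where the last inequality is easy addition \cite[Proposition V.2.7]{Nak04}.

The map $X\dashrightarrow X_j$ is non-positive for both $L-t_jS$ and $L-t_*S$. Hence $\kappa(X,L-t_jS)=\nu(X,L-t_jS)$ and $\kappa(X,L-t_*S)\geq0$. Finally,
$$\textstyle L\geq L-t_jS=\big(1-\frac{t_j}{t_*}\big)L+\frac{t_j}{t_*}(L-t_*S),$$
so $L$ and $L-t_jS$ have the same Kodaira dimension and the same numerical dimension. This gives \eqref{eq:abundant}.
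\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $L_1$ be an ample line bundle, set $L_2=L$, and let $B$ be a chart of $\mathfrak M_2$ through $(X,\Delta,L_1,L_2)$. It is smooth by Proposition \ref{pro:versal}(i). Given a nonempty open subset $B_0\subseteq B$, we must find a point of $B_0$ which satisfies (i) and (ii).

Since $L$ is nef on one fibre, it is nef on the geometric generic fibre. By Lemma \ref{lem:open} we may thus assume that $L_b$ is nef for all $b\in B_0$. Choose a fibre over $B_0$ with the largest Picard number, and choose line bundles $L_3,\dots,L_r$ on it such that $L_1,\dots,L_r$ span its N\'eron-Severi space. Let $B_1$ be an irreducible variety which is smooth over $B_0\times_{\mathfrak M_2}\mathfrak M_r$ and whose image contains this point. Then $B_1$ is a chart of $\mathfrak M_r$, and by maximality the $L_i$ span the N\'eron-Severi space of every fibre over $B_1$.

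By Proposition \ref{pro:versal}(ii), some variety $B_2$ unramified over $B_1$ is minimal for $\Omega$. Let $M$ belong to the group generated by the $L_i$. If $M$ is nef on some fibre over $B_2$, then it is nef on the geometric generic fibre. By Theorem \ref{thm:main} it is semiample there, and hence on all fibres over a dense open subset of $B_2$. There are only countably many $M$. So on a very general fibre over $B_2$ every nef $M$ is semiample, and the image of the corresponding point in $B_0$ satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $B$ be a chart of $\mathfrak M_1$ through $(X,\Delta)$ with any polarisation. As above, $-K_{X_b}$ is nef for all $b$ in a dense open subset, and there is a minimal $B_2$ unramified over this subset. On the geometric generic fibre over $B_2$, the line bundle $\OO(-mK)$ is nef, and it is trivial on $U$. So it is semiample by Proposition \ref{pro:versal}(ii) and Theorem \ref{thm:main}, and hence $-K_{X_b}$ is semiample for general $b\in B_2$. Then $c_1(X_b)$ contains a smooth semipositive form, and Yau's theorem \cite{Yau78} gives the metric.
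\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $L$ be a nef line bundle. Over $B=\Pic^0(X)$ consider the constant family of pairs, with the line bundles $L_b=L\otimes P_b$, where $P$ is a Poincar\'e bundle. Let $\Omega$ be the period class given by the forms $\Omega_{L_b}$, and let $u\in\n$.

By \eqref{eq:torelli} with $r=1$, the element $u\Omega(b)$ defines a class in $H^1(X,\mathrm{At})$. Taking the residue in $z$ shows that its image in $H^1\big(X,T_X(-\log\Supp\Delta)\big)$ is the class of $u\omega$, which is zero under either assumption. By \eqref{eq:atiyah}, the class comes from $H^1(X,\OO_X)=T_bB$. Thus $B$ is saturated. Theorem \ref{thm:main}, applied over a minimal variety unramified over $B$, shows that some $L\otimes P_b$ is semiample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $\Omega_L$ is split, we have $u\Omega_L=0$ for all $u\in\n$. So a point is minimal for $\Omega=\Omega_L$, and Theorem \ref{thm:main} applies with $\K=\C$.
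\end{proof}

\end{document}
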